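# A short proof of the Bahmanpour–Quy finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an ideal of a Noetherian ring $R$, and let $M$ be a finitely generated module. Bahmanpour and Quy proved that $H^i_I(M)$, and more generally $\operatorname{Ext}^j_R(R/I,H^i_I(M))$, has only finitely many associated primes $\mathfrak p$ with $\operatorname{ht}(\mathfrak p/I)\le 1$. We prove a stronger statement by one short induction: all the modules $H^i_I(M)$ become cofinite after inverting a single element outside the minimal primes of $I$. The proof uses only textbook facts. It needs neither localization at infinitely many primes nor the cofiniteness theorem for ideals of dimension one.

## 1. Introduction

Throughout, $R$ is a commutative Noetherian ring and $I$ is a proper ideal. (For $I=R$, all local cohomology vanishes.) Let $\operatorname{Min}(I)$ be the finite set of primes minimal over $I$, and put
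$$S=R\setminus\bigcup_{\mathfrak q\in\operatorname{Min}(I)}\mathfrak q .$$
Following Hartshorne [Ha], an $I$-torsion module $L$ is *$I$-cofinite* if every $\operatorname{Ext}^j_R(R/I,L)$ is finitely generated.

### Known results

A local cohomology module of a finitely generated module can have infinitely many associated primes (Singh [Si], Katzman [Ka]). It can even have infinitely many minimal ones (Bhatt–Ma [BM]). Nevertheless, the following holds over every Noetherian ring.

**Theorem 1** (Bahmanpour–Quy). *Let $M$ and $N$ be finitely generated $R$-modules with $\operatorname{Supp}N\subseteq V(I)$. Let $i,j\ge0$, and let $E$ be one of*
$$H^i_I(M),\qquad \operatorname{Ext}^j_R(N,H^i_I(M)),\qquad \operatorname{Tor}^R_j(N,H^i_I(M)).$$
*Then the set $\{\mathfrak p\in\operatorname{Ass}_RE:\operatorname{ht}(\mathfrak p/I)\le1\}$ is finite.*

This formulation contains Theorems 1.2 and 3.2 and Corollaries 3.3–3.5 of [BQ].

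The proof in [BQ] has two parts. First, countable prime avoidance is used to construct a flat algebra, a localization of $R[[X]]$, whose maximal ideals correspond to a prescribed countable set of primes. Second, one applies over that algebra the theorem that $H^i_I(M)$ is $I$-cofinite when $\dim R/I=1$.

Most of the difficulty lies in this last theorem. After Hartshorne's work, it was proved for local rings by Delfino–Marley [DM] and Yoshida [Yo]. The nonlocal case, which [BQ] requires, is due to Bahmanpour–Naghipour [BN]. Later proofs [Me2, BNS] go through a criterion for cofiniteness in terms of $\operatorname{Hom}$ and $\operatorname{Ext}^1$. The nonlocal proofs known to me rely in turn on Melkersson's results on cofinite Artinian and minimax modules [Me1, §4]. I know of no earlier proof of Theorem 1 that avoids this chain of results.

### What is new

We give a direct proof of the following statement, from which Theorem 1 follows in a few lines.

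**Theorem 2.** *For every finitely generated $R$-module $M$ there is an $s\in S$ with the following properties.*

1. *The $R_s$-modules $\operatorname{Ext}^j_R(N,H^i_I(M))_s$ and $\operatorname{Tor}_j^R(N,H^i_I(M))_s$ are finitely generated for all $i,j$ and all finitely generated $N$ supported in $V(I)$. In particular, every $H^i_I(M)_s$ is $IR_s$-cofinite.*
2. *For all $i$, every associated prime of $H^i_I(M)$ either lies in $\operatorname{Min}(I)$ or contains $s$.*

Unlike Theorem 1, this constrains associated primes of every height: those outside $\operatorname{Min}(I)$ lie in one nowhere dense closed subset of $V(I)$.

Related generic results, with finer conclusions under additional hypotheses, have been obtained from generic local duality. See Smith [Sm] and, for a prime $I$ with $R_I$ Cohen–Macaulay, Hochster–Yao [HY]. Theorem 2 has no such hypotheses and uses no duality.

Two elementary ideas are borrowed, and both are proved in full below. Lemma 3 is a form of Melkersson's criterion [Me1, Corollary 3.4]. The choice of the element $x$ in Lemma 4, and the passage from $M$ to $M/xM$, follow [BN].

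The simplification lies in the treatment of $H^i_I(M)/xH^i_I(M)$. In the dimension-one theorem this module need not be finitely generated, which is why minimax modules enter. In our induction it *is* finitely generated once $s$ is inverted, for a two-line reason. Inverting $s$ discards only finitely many of the primes counted in Theorem 1. So the theory of cofinite Artinian and minimax modules is not needed, and neither is the power series construction.

Section 2 contains the whole proof. Section 3, which is independent of it, gives short proofs of the remaining results of [BQ].

## 2. The proof

Besides the formal properties of local cohomology, we use two textbook facts [BS, 3.3.1 and 7.1.3]:

- $H^i_I$ vanishes when $i$ exceeds the number of generators of $I$.
- $H^i_{\mathfrak m}(M)$ is Artinian when $M$ is finitely generated over a local ring with maximal ideal $\mathfrak m$.

Call an $R$-module $L$ *tame* if $\operatorname{Ext}^j_R(N,L)$ and $\operatorname{Tor}^R_j(N,L)$ are finitely generated for all $j$ and all finitely generated $N$ killed by a power of $I$. For $R_s$-modules, the term refers to the ring $R_s$ and the ideal $IR_s$.

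Finitely generated modules are tame. By the long exact sequences, a tame module modulo a finitely generated submodule is tame. If $L$ is tame, then $(0:_LI^n)=\operatorname{Hom}_R(R/I^n,L)$ is finitely generated.

Every finitely generated $R_s/I^nR_s$-module is the localization of a finitely generated $R/I^n$-module. Hence tameness is preserved by inverting an element, and Theorem 2(1) says exactly that all the modules $H^i_I(M)_s$ are tame.

**Lemma 3.** *If $x\in I$ and both $(0:_Lx)$ and $L/xL$ are tame, then $L$ is tame.*

*Proof.* Let $F$ be $\operatorname{Ext}^j_R(N,-)$ or $\operatorname{Tor}_j^R(N,-)$, with $N$ as in the definition. The long exact sequences of
$$0\to(0:_Lx)\to L\xrightarrow{x}xL\to0,\qquad 0\to xL\to L\to L/xL\to0$$
show that $F(L)\to F(xL)$ and $F(xL)\to F(L)$ have finitely generated kernels. Their composite is multiplication by $x$. Thus every power of $x$ has finitely generated kernel on $F(L)$. Some power of $x$ kills $N$, and therefore kills $F(L)$. ∎

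**Lemma 4.** *Let $M$ be finitely generated with $H^0_I(M)=0$. There are an integer $n$ and a nonzerodivisor $x\in I$ on $M$ such that*
$$I^n\bigl(H^i_I(M)/xH^i_I(M)\bigr)_{\mathfrak q}=0\qquad\text{for all $i$ and all }\mathfrak q\in\operatorname{Min}(I).$$

*Proof.* The $R_{\mathfrak q}$-modules $H^i_I(M)_{\mathfrak q}=H^i_{\mathfrak qR_{\mathfrak q}}(M_{\mathfrak q})$ are Artinian, and only finitely many are nonzero. Using the descending chain condition, write each as a finite sum of nonzero $R_{\mathfrak q}$-submodules $A$, none of which is the sum of two proper submodules. (This is Macdonald's secondary representation; see [BS, §7.2].)

Every $r\in R$ acts surjectively or nilpotently on such an $A$, because $A=r^kA+(0:_Ar^k)$ as soon as $r^kA=r^{2k}A$. Therefore $P_A=\sqrt{\operatorname{Ann}_RA}$ is prime, and the elements outside $P_A$ act surjectively on $A$.

No associated prime of $M$ contains $I$. By finite prime avoidance, choose $x\in I$ outside the associated primes of $M$ and outside every $P_A$ that does not contain $I$. For these $A$ we have $xA=A$. The remaining $A$ are killed by a common power $I^n$. Thus $I^nA\subseteq xA$ for every $A$, and summing gives the result. ∎

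**Proof of Theorem 2.** First observe that whenever (1) holds, we can also arrange (2). The finitely many nonzero modules $H^i_I(M)_s$ are $I$-torsion, so each has the same associated primes as its finitely generated submodule $(0:_{H^i_I(M)_s}I)$. Hence only finitely many primes violate (2). Each of them meets $S$, by prime avoidance. Multiply $s$ by an element of $S$ from each.

We now prove (1). By Noetherian induction, we may assume that $M\ne0$ and that the theorem holds for every proper quotient of $M$. Write $H^i=H^i_I(M)$.

If $H^0\ne0$, the result follows from the result for $M/H^0$, since $H^0$ is finitely generated and $H^i\cong H^i_I(M/H^0)$ for $i>0$.

Suppose $H^0=0$. Choose $x$ and $n$ by Lemma 4, and put
$$C^i=H^i/xH^i,\qquad L^i=H^i_I(M/xM).$$
The sequence $0\to M\xrightarrow{x}M\to M/xM\to0$ gives exact sequences
$$0\longrightarrow C^i\longrightarrow L^i\longrightarrow(0:_{H^{i+1}}x)\longrightarrow0. \tag{$*$}$$
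Apply the theorem to the proper quotient $M/xM$. We obtain $s\in S$ such that every $L^i_s$ is tame, with associated primes among the $\mathfrak qR_s$ for $\mathfrak q\in\operatorname{Min}(I)$.

By Lemma 4, the submodule $I^nC^i_s$ of $L^i_s$ vanishes at all these primes. It therefore has no associated prime, so it is zero. Thus
$$C^i_s\subseteq(0:_{L^i_s}I^n),$$
and $C^i_s$ is finitely generated for every $i$.

By $(*)$, the module $(0:_{H^{i+1}_s}x)\cong L^i_s/C^i_s$ is tame. So is the finitely generated module $H^{i+1}_s/xH^{i+1}_s=C^{i+1}_s$. Lemma 3, applied over $R_s$, shows that $H^{i+1}_s$ is tame for all $i\ge0$. Since $H^0=0$, this proves (1). ∎

**Proof of Theorem 1.** Since $H^i_I(M)$ and $\operatorname{Hom}_R(R/I,H^i_I(M))$ have the same associated primes, we may assume that $E$ is an Ext or Tor module. Take $s$ from Theorem 2. Then $E_s$ is finitely generated, so only finitely many associated primes of $E$ avoid $s$.

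The other associated primes contain $I+sR$. Every prime containing $I+sR$ has height at least one over $I$, because $s\in S$. Those of height at most one over $I$ are therefore minimal over $I+sR$, and there are finitely many of them. ∎

To obtain Corollaries 3.4 and 3.5 of [BQ] as stated there, apply Theorem 1 to $J=I+\operatorname{Ann}M$, noting that $H^i_J(M)\cong H^i_I(M)$. If $d=\dim M/IM=\dim R/J$, then every prime $\mathfrak p\supseteq J$ with $\dim R/\mathfrak p\ge d-1$ satisfies $\operatorname{ht}(\mathfrak p/J)\le1$.

## 3. The other results of Bahmanpour and Quy

### The localization lemma

We did not use [BQ, Lemma 1.1]. It too has a direct proof, which shows that its countability hypothesis is unnecessary. The argument adapts the classical device of concatenating polynomials, used for the Nagata ring $R(X)$ [Gi, §33].

**Proposition 5.** *Let $\mathcal P$ be any nonempty set of pairwise incomparable primes of $R$. Put*
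$$W=R[[X]]\setminus\bigcup_{\mathfrak p\in\mathcal P}\mathfrak pR[[X]],\qquad T=W^{-1}R[[X]].$$
*Then $T$ is flat over $R$, and $\operatorname{Max}T=\{\mathfrak pT:\mathfrak p\in\mathcal P\}$.*

*Proof.* Since $R$ is Noetherian, $R[[X]]$ is Noetherian and flat over $R$, and $\mathfrak pR[[X]]=\mathfrak p[[X]]$ is prime. In particular, $T$ is flat. By incomparability, it suffices to show that an ideal $J=(f_0,\dots,f_r)$ of $R[[X]]$ contained in no $\mathfrak p[[X]]$, $\mathfrak p\in\mathcal P$, meets $W$.

Choose $d$ so that, for each $k$, the coefficients of $f_k$ in degrees less than $d$ generate the ideal of all its coefficients. Set
$$f=f_0+X^df_1+\dots+X^{rd}f_r\in J.$$
Given $\mathfrak p\in\mathcal P$, take the least $k$ with $f_k\notin\mathfrak p[[X]]$. Modulo $\mathfrak p$, the summand $X^{kd}f_k$ has a nonzero term of degree less than $(k+1)d$. The earlier summands vanish, and the later ones are divisible by $X^{(k+1)d}$. Hence $f\notin\mathfrak p[[X]]$. As $\mathfrak p$ was arbitrary, $f\in W$. ∎

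### Primes of height $t$ in the support of $H^t_I$

The following is [BQ, Theorem 3.6]; see also Marley's earlier [Ma, Proposition 2.3]. We include a short proof for completeness.

**Proposition 6.** *For any $R$-module $M$ and any $t\ge0$, the support of $H^t_I(M)$ contains only finitely many primes of height $t$, and all of them are associated primes.*

*Proof.* For finitely generated $M$, we show by induction on $t$ that
$$\Sigma_t(M)=\{\mathfrak p\in\operatorname{Supp}H^t_I(M):\dim M_{\mathfrak p}\le t\}$$
is finite. The set $\Sigma_0(M)$ consists of minimal primes of $M$.

For $t>0$, put $M'=M/H^0_I(M)$. If $M'=0$, then $\Sigma_t(M)$ is empty. Otherwise choose a nonzerodivisor $x\in I$ on $M'$. Then $H^{t-1}_I(M'/xM')$ surjects onto $(0:_{H^t_I(M)}x)$. The latter has the same support as $H^t_I(M)$, since every element of $H^t_I(M)$ is killed by a power of $x$. Hence $\Sigma_t(M)\subseteq\Sigma_{t-1}(M'/xM')$, which is finite.

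Now let $M$ be arbitrary, and let $\mathfrak p\in\operatorname{Supp}H^t_I(M)$ have height $t$. Local cohomology vanishes in degrees above the dimension of the ring [BS, 6.1.2]. Therefore $\mathfrak p$ is minimal in the support, and so is associated. The same vanishing makes $H^t_{IR_{\mathfrak p}}$ right exact. Thus $H^t_I(M)_{\mathfrak p}$ is a quotient of a direct sum of copies of $H^t_I(R)_{\mathfrak p}$, and $\mathfrak p$ lies in the finite set $\Sigma_t(R)$. ∎
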